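# EDGE-BANDWIDTH, MINIMUM DEGREE, AND ARBORICITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *edge-bandwidth* $B'(G)$ of a graph $G$ is the bandwidth of its line graph. Jiang, Mubayi, Shastri, and West proved that $B(G)\le B'(G)\le 2tB(G)+t-1$, where $B(G)$ is the bandwidth and $t$ is the arboricity. We give an exact formula for $B'(G)$ in terms of vertex orderings and use it to strengthen both inequalities. Minimum degree $\delta\ge2$ forces $B'(G)\ge \delta B(G)/4$, and the constant $1/4$ is best possible. In the upper bound, the coefficient $2t$ can be lowered to $(7/4+o(1))t$, but not below $(5/3-o(1))t$.

## 1. INTRODUCTION

When the vertices of a graph $G$ are placed at distinct integers, some edge is stretched the most. The least possible value of this stretch is the *bandwidth* $B(G)$. Similarly, for an injection $f\colon E(G)\to\mathbb Z$, called an *edge-numbering*, let $B'(f)$ be the largest difference between two labels that meet at a vertex. The *edge-bandwidth* $B'(G)$ is the least value of $B'(f)$.

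Jiang, Mubayi, Shastri, and West [9] introduced edge-bandwidth. Their main theorem is that $B(G)\le B'(G)$ (matchings, for which $B'=0$, are a trivial exception). They also proved that $B'(G)\le 2tB(G)+t-1$ when $E(G)$ splits into $t$ forests. Later work has treated special families: theta graphs [6], hypercubes, butterflies and complete trees [5], grids, tori and other products [1,4,13], and triangular grids [2,10]. We know of no earlier improvement of the two general inequalities.

We show that the first inequality strengthens in proportion to the minimum degree $\delta$:
$$B(G)\le\left\lfloor\frac{4B'(G)+2}{\delta}\right\rfloor-1 .$$
Equality holds for infinitely many multigraphs, and for every clique the two sides differ by at most 2. In particular, $B'(G)\ge\delta B(G)/4$ for $\delta\ge2$. The constant $1/4$ remains optimal among simple graphs whose bandwidth is arbitrarily large compared with $\delta$.

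In the other direction, we prove that $B'(G)\le 2tB(G)-1$, which is sharp for forests. The factor 2 turns out not to be the right one for large $t$. Simple graphs satisfy
$$B'(G)\le\left(\tfrac74\,t+O(\sqrt{t\log t})\right)B(G),$$
and we construct graphs with $B'(G)\ge(\frac53-o(1))\,tB(G)$.

These inequalities come from a formula that expresses $B'(G)$ as a minimum over orderings of the *vertices*. The closest earlier work is by Harvey and Wood [8], who gave a formula of this kind for the pathwidth of the line graph $L(G)$. They also proved that $L(G)$ has treewidth at least $\lfloor\delta^2/4\rfloor+\delta-1$, and that one factor of $\delta$ here cannot be replaced by the treewidth of $G$. Our lower bound shows that the corresponding replacement is valid for bandwidth. From [9] we borrow two ideas: placing each vertex at one of its incident labels, and charging each edge to an endpoint by rooting the forests.

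Two questions are left open. For fixed $\delta\ge3$, we locate the infimum of $B'/B$ over simple graphs only between $\max\{1,\delta/4\}$ and $\delta/4+1$. In particular, our lower bound supersedes that of [9] only for $\delta\ge4$. We also do not determine where in $[5/3,7/4]$ the best constant for large arboricity lies.

All graphs are finite and loopless, have at least one edge, and have no isolated vertices. Multiple edges are allowed in Sections 2 and 3.

## 2. RELATION TO VERTEX ORDERINGS

Fix an ordering $\pi=(v_1,\dots,v_n)$ of $V(G)$. We write edges as $v_iv_j$ with $i<j$, and say that this edge *spans* the positions $i,\dots,j$. We use three counts:

- $c(a)$ is the number of edges spanning position $a$;
- $h(a,a')$ is the number of edges $v_iv_j$ with $a<i<j<a'$;
- $N(a,a')$ is the number of edges $v_iv_j$ with $j\ge a$ and $i\le a'$.

For $a\le a'$, the edges counted by $N(a,a')$ are those spanning some position in $[a,a']$. For $a>a'$, they are those spanning both $a'$ and $a$. Any positions $a_0<\dots<a_k$ satisfy
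$$N(a_0,a_k)+\sum_{\nu=1}^kN(a_\nu,a_{\nu-1})=\sum_{\nu=0}^kc(a_\nu)+\sum_{\nu=1}^kh(a_{\nu-1},a_\nu).\tag{1}$$
Indeed, an edge spanning $r\ge1$ of these positions contributes $r$ to each side. An edge spanning none contributes 1 to each side if it lies between two of them, and 0 otherwise.

A sequence $a_0<\dots<a_k$ with $k\ge0$ is a *chain* if every two consecutive terms are spanned by a common edge. Its *load* is the quantity (1) divided by $k+1$. Let $\Lambda(\pi)$ be the maximum load of a chain.

**LEMMA 1.** For an integer $w$, we have $\Lambda(\pi)\le w$ if and only if there are integers $x_1\le\dots\le x_n$ such that
$$N(a,a')\le x_{a'}-x_a+w\quad\text{whenever }N(a,a')>0.\tag{2}$$

**Proof:** For a chain, all $k+1$ terms on the left of (1) are positive. If (2) holds, we apply it to each term. The $x$'s cancel, so the load is at most $w$.

Conversely, suppose that $\Lambda(\pi)\le w$. Let $y_a$ be the maximum of
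$$\sum_{\nu=1}^k\bigl(c(a_{\nu-1})+h(a_{\nu-1},a_\nu)-w\bigr)$$
over chains with $a_k=a$. The chain with $k=0$ gives $y_a\ge0$, and the bound on loads gives $y_a\le w-c(a)$. Let $P(a)$ count the edges $v_iv_j$ with $j<a$, and put $z_a=P(a)-y_a$.

We first check (2) with $z$ in place of $x$. If $a\le a'$, then
$$N(a,a')=P(a')+c(a')-P(a)=z_{a'}-z_a+y_{a'}+c(a')-y_a\le z_{a'}-z_a+w.$$
If $a>a'$ and $N(a,a')>0$, then every chain ending at $a'$ extends to $a$. Thus $y_a\ge y_{a'}+c(a')+h(a',a)-w$, and
$$N(a,a')=P(a')+c(a')+h(a',a)-P(a)\le z_{a'}-z_a+w.$$

Now let $x_a=\min_{i\ge a}z_i$, which is nondecreasing in $a$. Given $N(a,a')>0$, choose $a''\ge a'$ with $x_{a'}=z_{a''}$. Then
$$N(a,a')\le N(a,a'')\le z_{a''}-z_a+w\le x_{a'}-x_a+w.\qquad∎$$

**THEOREM 2.** For every graph $G$,
$$B'(G)+1=\min_\pi\lceil\Lambda(\pi)\rceil .$$

**Proof:** Let $f$ be an edge-numbering with $B'(f)=m$. Order the vertices by their least incident labels, and call these labels $x_1\le\dots\le x_n$. The label of $v_iv_j$ lies in $[x_j,x_i+m]$. Hence the edges counted by $N(a,a')$ have distinct labels in $[x_a,x_{a'}+m]$. Thus (2) holds with $w=m+1$, and Lemma 1 yields $\Lambda(\pi)\le m+1$.

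For the other inequality, fix $\pi$, let $w=\lceil\Lambda(\pi)\rceil$, and take $x_1,\dots,x_n$ from Lemma 1. Offer the edge $v_iv_j$ the integers in $[x_j,x_i+w-1]$. This interval is nonempty, by (2) applied to $N(j,i)$.

Suppose that the intervals offered to a nonempty set $F$ of edges all lie in $[p,q]$. Let $a$ be the least right endpoint and $a'$ the greatest left endpoint of an edge in $F$. Then $p\le x_a$ and $x_{a'}+w-1\le q$, so
$$|F|\le N(a,a')\le x_{a'}-x_a+w\le q-p+1.$$
A union of intervals is a disjoint union of maximal intervals, so Hall's condition holds. We can therefore give the edges distinct labels from their intervals. All labels at $v_a$ then lie in $[x_a,x_a+w-1]$, so $B'(G)\le w-1$. ∎

If only chains with $k=0$ are admitted, the right side of Theorem 2 becomes $\min_\pi\max_a c(a)$. Harvey and Wood [8] showed that this is one more than the pathwidth of $L(G)$. The longer chains account exactly for the difference between pathwidth and bandwidth in line graphs.

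## 3. THE LOWER BOUND AND MINIMUM DEGREE

The two-term chain formed by the ends of an edge already limits how much degree can lie under that edge.

**THEOREM 3.** Every graph $G$ has an ordering in which
$$d(v_i)+d(v_{i+1})+\dots+d(v_j)\le4B'(G)+2$$
for every edge $v_iv_j$. Consequently, if $G$ has minimum degree $\delta$, then
$$B(G)\le\left\lfloor\frac{4B'(G)+2}{\delta}\right\rfloor-1,\tag{3}$$
and $B'(G)\ge\delta B(G)/4$ when $\delta\ge2$. Equality holds in (3) for infinitely many multigraphs, and (3) is within 2 of equality for every clique.

**Proof:** Let $m=B'(G)$, and use Theorem 2 to choose $\pi$ with $\Lambda(\pi)\le m+1$. For an edge $v_iv_j$, the chain $i<j$ gives $N(i,j)+N(j,i)\le2m+2$. Since $N(j,i)\ge1$, we have $N(i,j)\le2m+1$.

Every edge incident to one of $v_i,\dots,v_j$ is counted by $N(i,j)$ and contributes at most 2 to their degree sum. This proves the first claim. It follows that $\delta(j-i+1)\le4m+2$ for every edge, which yields (3). When $\delta\ge2$, we obtain $4m\ge\delta B(G)+\delta-2\ge\delta B(G)$.

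For equality, let $4\mid n$ and $\delta\ge2n^2$. Add to $K_n$ another $\mu=\delta-n+1$ copies of each edge of a perfect matching. The resulting multigraph is $\delta$-regular and has bandwidth $n-1$. Split the matching into two halves. Number first the added copies from one half, then the edges of $K_n$, and then the remaining copies. The labels at each vertex lie among $\mu n/4+\binom n2$ consecutive integers. Hence $4B'+2<\delta n+2n^2\le\delta(n+1)$, and equality holds in (3).

Finally, [9, Theorem 13] gives $B'(K_{\delta+1})=\lfloor\delta^2/4\rfloor+\delta-1$. Thus $4B'+2<\delta(\delta+4)$, and the right side of (3) is at most $\delta+2$, while $B(K_{\delta+1})=\delta$. ∎

For $K_{\delta+1}$ the ratio $B'/B$ is less than $\delta/4+1$, so the constant $1/4$ cannot be increased. We next show that it also cannot be increased when the bandwidth is much larger than $\delta$.

By Friedman's theorem [7], for each $r\ge3$ and all sufficiently large even $n$ there is a simple $r$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from one equal to $r$, have absolute value at most $2\sqrt r$. We call it an *$(n,r)$-expander*. By the expander mixing lemma (see [3]), any two disjoint sets of more than $2n/\sqrt r$ vertices in such a graph are joined by an edge.

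**Example A.** Let $G$ be an $(n,\delta)$-expander with $\delta\ge25$ and $n$ large. In any ordering, some edge joins the first $\lfloor2n/\sqrt\delta\rfloor+1$ vertices to the same number of last vertices. Hence $B(G)\ge(1-4/\sqrt\delta)n-1$.

To bound $B'(G)$, take any ordering and positions $a\le a'$. Let $\sigma_v$ be $-1$, $0$, or $1$ according as the position of $v$ is less than $a$, in $[a,a']$, or greater than $a'$. An edge $uv$ not incident to $v_a$ or $v_{a'}$ contributes exactly $1-\sigma_u\sigma_v$ to $N(a,a')+N(a',a)$. Each other edge contributes at most one more than this. The least eigenvalue is at least $-2\sqrt\delta$, so $\sum_{uv}\sigma_u\sigma_v\ge-n\sqrt\delta$. Therefore
$$N(a,a')+N(a',a)\le2W,\qquad\text{where }W=\delta n/4+n\sqrt\delta/2+\delta.$$

By (1), this means that $c(a)\le W$, and that $c(a)+c(a')+h(a,a')\le2W$ for $a<a'$. Since $\sum_\nu h(a_{\nu-1},a_\nu)\le h(a_0,a_k)$, every chain has load at most $W$. Theorem 2 gives $B'(G)\le W$. Thus
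$$B'(G)\le\bigl(\delta/4+O(\sqrt\delta)\bigr)B(G),$$
and $B(G)\to\infty$ as $n\to\infty$. ∎

## 4. THE UPPER BOUND AND ARBORICITY

In this section $G$ is simple, with bandwidth $b$ and arboricity $t$. We begin with what an optimal vertex ordering gives unaltered.

**PROPOSITION 4.** $B'(G)\le2tb-1$, with equality for the star $K_{1,2b}$.

**Proof:** Use an ordering of bandwidth $b$. Every edge counted by $N(a,a')$ has both ends in $[a-b,a'+b]$. If there is such an edge, then $N(a,a')\le t(a'-a+2b)$, since a forest has fewer edges than vertices. Thus (2) holds with $x_a=ta$ and $w=2tb$, and Lemma 1 and Theorem 2 apply. The star has $t=1$, bandwidth $b$, and edge-bandwidth $2b-1$. ∎

The factor 2 arises because nearly $2tb$ edges may span one position. To relieve this congestion we perturb the ordering at random. From now on $t\ge2$, and all implied constants are absolute.

Place the $i$th vertex of an optimal ordering at the point $g(v_i)=i/b$, so that adjacent vertices are at distance at most 1. Every degree is at most $2b$. Also $t\le b$, since each vertex has at most $b$ earlier neighbors.

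As in [9], root the components of $t$ forests partitioning $E(G)$ and direct the edges toward the roots. Each vertex is then the tail of at most $t$ edges. Hence, for a nonnegative integrable step function $\phi$ with $O(1)$ steps and values $O(1)$,
$$\sum_{e\in E(G)}\phi\bigl(g(\text{tail of }e)\bigr)\le tb\int\phi+O(t).\tag{4}$$

Choose $\eta_v\in\{-\frac14,\frac14\}$ uniformly and independently for all $v$, and let $g^*(v)=g(v)+\eta_v$. Given reals $q\le q'$, call $v$ *left* if $g^*(v)<q$, *right* if $g^*(v)\ge q'$, and *middle* otherwise. We define three more counts:

- $J(q,q')$ is the number of edges joining a left vertex to a right vertex;
- $H(q,q')$ is the number of edges with two middle ends;
- $M(q,q')$ is the number of edges whose ends are neither both left nor both right.

Write $C(q)=J(q,q)=M(q,q)$. The argument for (1) shows that any $q_0\le\dots\le q_k$ satisfy
$$M(q_0,q_k)+\sum_{\nu=1}^kJ(q_{\nu-1},q_\nu)=\sum_{\nu=0}^kC(q_\nu)+\sum_{\nu=1}^kH(q_{\nu-1},q_\nu).\tag{5}$$

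**LEMMA 5.** Let $\ell=q'-q\ge0$. Up to additive errors $O(t)$, the following hold.

a) $\mathbb E\,M(q,q')\le(2+\ell)\,tb$.

b) $\mathbb E\,J(q,q')\le\bigl(\frac74-\ell-\min\{\frac\ell2,\frac14\}\bigr)tb$ if $\ell\le\frac32$.

c) $\mathbb E\,[M(q,q')+J(q,q')]\le\frac72\,tb$ if $\ell\le\frac12$.

**Proof:** Translate so that $q=0$. Let $\eta,\eta'$ be independent and uniform on $\{-\frac14,\frac14\}$. Consider an edge whose tail is at $x$ and whose head $v$ is at $y\in[x-1,x+1]$.

(a) After the perturbation, both ends lie in $[x+\eta_v-1,\,x+\eta_v+1]$. Thus the edge is counted by $M$ with probability at most $\phi(x)=\Pr(-1\le x+\eta<\ell+1)$. Since $\int\phi=2+\ell$, the claim follows from (4).

(b) Let $\alpha(x)=\Pr(x+\eta<0)$ and $\beta(x)=\Pr(x+\eta\ge\ell)$. The edge is counted by $J$ with probability $\alpha(x)\beta(y)+\beta(x)\alpha(y)$. By monotonicity this is at most
$$\psi(x)=\alpha(x)\beta(x+1)+\beta(x)\alpha(x-1).$$
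Writing $u^+=\max\{u,0\}$, we have
$$\int\psi=2\,\mathbb E(1-\ell+\eta-\eta')^+=\tfrac12(\tfrac12-\ell)^++(1-\ell)^++\tfrac12(\tfrac32-\ell)^+.$$

Let $S=[\ell-\frac14,\frac14)$, which has length $(\frac12-\ell)^+$. A tail in $S$ is left or right with probability $\frac12$ each. On $S$ we have $\phi=\psi=1$, although the edge is counted by $J$ with probability at most $\frac12$. Applying (4) to $\psi-\frac12\mathbf 1_S$ gives
$$\mathbb E\,J\le\bigl((1-\ell)^++\tfrac12(\tfrac32-\ell)\bigr)tb+O(t).$$
The coefficient equals $\frac74-\frac32\ell$ for $\ell\le1$ and is at most $\frac32-\ell$ for $1\le\ell\le\frac32$. This proves (b).

(c) An edge with tail in $S$ contributes exactly 1 to $M+J$ in expectation, wherever its head lands. We may therefore apply (4) to $\phi+\psi-\mathbf 1_S$. For $\ell\le\frac12$ its integral is
$$(2+\ell)+(2-2\ell)-(\tfrac12-\ell)=\tfrac72.\qquad∎$$

The graph may be arbitrarily long, so a union bound will not give concentration everywhere. We use two standard tools.

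*McDiarmid's inequality* [11] applies to a function $X$ of independent variables, where changing the $i$th variable alters $X$ by at most $d_i$. It states that $\Pr(X\ge\mathbb EX+u)\le\exp(-2u^2/\sum d_i^2)$ for $u>0$.

The *Local Lemma* (see [3]) applies to finitely many events of probability at most $p$, each mutually independent of all but $D$ others. It states that they can all be avoided if $ep(D+1)\le1$.

**LEMMA 6.** For some choice of the $\eta_v$, the counts $C(q)$ and $H(q,q')$ exceed their expectations by at most $O(b\sqrt{t\log t})$ whenever $-1\le q\le q'\le n+1$ and $q'-q\le\frac32$.

**Proof:** Give each point $g(v)\pm\frac14$ the weight $d(v)$, adding weights when points coincide. Each point has weight at most $4b$. Each unit interval has weight $O(tb)$, since the edges involved have their tails in an interval of bounded length.

Scan these points from left to right, selecting a point whenever the weight accumulated since the last selection reaches $b$. Let $Q$ consist of the selected points and the integers in $[-1,n+1]$. Every unit interval contains $O(t)$ points of $Q$. Rounding $q$ and $q'$ down to $Q$ changes $C$ and $H$ by $O(b)$ in every outcome. It therefore suffices to treat pairs $z\le z'$ in $Q$ with $z'-z\le\frac52$.

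Call such a pair *bad* if $C(z)$ or $H(z,z')$ exceeds its expectation by more than $Ab\sqrt{t\log t}$. This event depends only on the $\eta_v$ with $g(v)$ within $\frac14$ of $z$ or $z'$. Changing $\eta_v$ alters either count by at most $d(v)$, and over the relevant vertices
$$\sum d(v)^2\le2b\sum d(v)=O(tb^2).$$
By McDiarmid's inequality, a pair is bad with probability at most $2t^{-\gamma A^2}$, for an absolute constant $\gamma>0$. Each event shares variables with $O(t^2)$ others. For a sufficiently large constant $A$, the Local Lemma gives an outcome with no bad pair. ∎

**THEOREM 7.** If $G$ is a simple graph with arboricity $t\ge2$, then
$$B'(G)\le\left(\tfrac74\,t+O(\sqrt{t\log t})\right)B(G).$$

**Proof:** Fix the outcome given by Lemma 6. Let $\pi$ order the vertices by $g^*$, breaking ties arbitrarily. Consider a chain $a_0<\dots<a_k$ of $\pi$, and let $q_\nu$ be the value of $g^*$ at position $a_\nu$. Each step $\ell_\nu=q_\nu-q_{\nu-1}$ is spanned by an edge, so $0\le\ell_\nu\le\frac32$.

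At most two vertices share a value of $g^*$. Hence
$$c(a_\nu)\le C(q_\nu)+4b\qquad\text{and}\qquad h(a_{\nu-1},a_\nu)\le H(q_{\nu-1},q_\nu)+4b.$$
With the reals $q_\nu$ regarded as fixed, let $T$ be the expectation of either side of (5). By Lemma 6, the load of the chain is at most $T/(k+1)+O(b\sqrt{t\log t})$. Since $t\le b$, Theorem 2 completes the proof once we show that
$$T\le(k+1)\left(\tfrac74tb+O(t)\right).$$
We omit the errors $O(t)$ below; there are $O(k+1)$ of them.

Suppose first that $q_k-q_0\ge\frac12$. Then $\sum_\nu\min\{\ell_\nu/2,1/4\}\ge\frac14$. Applying parts (a) and (b) of Lemma 5 to the left side of (5), we obtain
$$\frac T{tb}\le2+\sum_{\nu=1}^k\left(\frac74-\min\left\{\frac{\ell_\nu}2,\frac14\right\}\right)\le\frac74(k+1).$$

Suppose instead that $q_k-q_0<\frac12$. Lemma 5c with $\ell=0$ gives $\mathbb E\,C(q)\le\frac74tb$ for all $q$, which settles $k=0$. For $k\ge1$, we have $\sum_\nu H(q_{\nu-1},q_\nu)\le H(q_0,q_k)$. Also, (5) gives
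$$C(q_0)+C(q_k)+H(q_0,q_k)=M(q_0,q_k)+J(q_0,q_k).$$
Applying Lemma 5c to this sum and to each of the other $k-1$ terms $C(q_\nu)$ yields $T/(tb)\le\frac72+\frac74(k-1)=\frac74(k+1)$. ∎

Our last result shows that the constant in Theorem 7 is within $1/12$ of the truth.

**THEOREM 8.** For every sufficiently large $t$, there are simple graphs $G$ with arboricity at most $t$ and arbitrarily large bandwidth such that
$$B'(G)\ge\left(\tfrac53-O(t^{-1/3})\right)tB(G).$$

**Proof:** Let $r=\lceil t^{2/3}\rceil$ and $s=t-r-1$, and let $n\ge t^2$ be a large multiple of $2s$. Take disjoint sets $V_1,V_2,V_3,V_4$ of size $n$, each divided into blocks of size $2s$. Add edges as follows.

- Join corresponding blocks of $V_2$ and $V_3$ completely.
- Join corresponding blocks of $V_1$ and $V_2$ by $s$-regular bipartite graphs, and do the same for $V_3$ and $V_4$.
- Place an $(n,r)$-expander on each of $V_2$ and $V_3$.

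Listing $V_1,\dots,V_4$ in turn, block by block, shows that $B(G)\le n+2s$.

To bound the arboricity, direct edges out of $V_1$ and $V_4$, give each $K_{2s,2s}$ an Eulerian orientation, and orient the expanders arbitrarily. Every outdegree is at most $s+r=t-1$. A subgraph with $k$ vertices thus has at most $\min\{(t-1)k,\binom k2\}\le t(k-1)$ edges. By the theorem of Nash-Williams [12], this condition implies that $E(G)$ splits into $t$ forests.

Now let $f$ be an edge-numbering with $B'(f)=m$. For each vertex $v$, let $I_v$ be the smallest interval containing the labels at $v$. These intervals have length at most $m$, and the intervals of adjacent vertices intersect. Put $\theta=2n/\sqrt r$.

For $i\in\{2,3\}$, let $p_i$ be the largest integer such that at most $\theta$ vertices of $V_i$ have their intervals entirely below $p_i$. More than $\theta$ vertices of $V_i$ then have their intervals in $(-\infty,p_i]$. None of these is adjacent to a vertex whose interval lies entirely above $p_i$, so by expansion $V_i$ has at most $\theta$ vertices of the latter kind. Hence $p_i\in I_v$ for all but at most $2\theta$ vertices $v\in V_i$; call those vertices *exceptional*. Negating all labels if necessary, we may assume that $\ell=p_3-p_2\ge0$.

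Discard the expander edges and all edges at exceptional vertices. At least $4sn-12s\theta$ edges remain, and their labels lie in $[p_2-m,p_3+m]$. Thus
$$2m+\ell+1\ge4sn-12s\theta.\tag{6}$$

Let $F$ be the set of remaining edges between $V_2$ and $V_3$, so that $|F|\ge2sn-8s\theta$. Their labels lie in $Z=[p_3-m,p_2+m]$, and at most $\ell+1$ of them lie in $[p_2,p_3]$. For each edge of $F$ with label above $p_3$, mark its end in $V_2$. For each edge of $F$ with label below $p_2$, mark its end in $V_3$. Each vertex is on at most $2s$ edges of $F$, so at least $(|F|-\ell-1)/(2s)$ vertices are marked.

The interval of a marked vertex contains both $p_2$ and $p_3$, and so it lies in $Z$. In particular, the $s$ edges from that vertex to $V_1\cup V_4$ have labels in $Z$. Counting labels in $Z$ gives $2m-\ell+1\ge|F|+\frac12(|F|-\ell-1)$, and hence
$$4m-\ell+3\ge3|F|\ge6sn-24s\theta.\tag{7}$$

Adding (6) and (7) yields $6m+4\ge10sn-36s\theta$. Therefore $B'(G)\ge(\frac53-O(t^{-1/3}))\,tn$, while $B(G)\le(1+2/t)n$. By Proposition 4, $B(G)\to\infty$ as $n\to\infty$. ∎
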